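\documentclass[11pt, letterpaper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf A short proof of Gamma convergence for a line tension energy
related to the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gonz\'alez on the $\Gamma$-limit of a
two-phase energy related to $(-\Delta)^s$, $1/2<s<1$, with double-well
potentials in the interior and on the boundary. The energy of a configuration
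is used to define a metric on the boundary. The distance to one of the phases
in this metric gives, at the same time, compactness of the traces and the sharp
line tension. The recovery sequence is given by a single formula. No slicing,
blow-up, rearrangement, Young measures or sharp trace inequality on a bounded
domain is needed.
\end{abstract}


\section{Introduction and statement of the theorem}

Throughout, $\Omega\subset\R^3$ is a bounded domain of class $\mathcal C^2$,
$h:=\dist(\cdot,\dO)$, $-1<a<0$ and $s:=\frac{1-a}{2}$. We are given continuous
potentials $W,V:\R\to[0,\infty)$ whose zero sets are $I=\{\alpha,\beta\}$ and
$I'=\{\alpha',\beta'\}$, with $\alpha<\beta$ and $\alpha'<\beta'$. Our subject
is the limit as $\ep\to0$ of
\begin{equation}\label{F}
F^a_\ep[u]:=\ep^{1-a}\int_\Omega|\nabla u|^2h^a
+\frac1{\ep^{1-a}}\int_\Omega W(u)h^{-a}
+\frac1{\Lambda_\ep}\int_\dO V(Tu),
\end{equation}
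where $\Lambda_\ep:=\ep^{\frac{1-a}{-a}}$ and $Tu$ is the trace of $u$.

Without the weight and the boundary term, this is the functional of Modica and
Mortola \cite{MM,M1}. A boundary term was added by Modica \cite{M2}, and
Alberti, Bouchitt\'e and Seppecher \cite{ABS} showed that a large boundary term
produces a line tension. The weighted functional \eqref{F} is due to Gonz\'alez
\cite{G}, who determined its $\Gamma$-limit. Its first term is modeled on the
Caffarelli--Silvestre extension \cite{CS} for $(-\Delta)^s$. The purpose of
this paper is to give a simpler proof of her theorem.

We keep the hypotheses of \cite{G}. Both potentials grow at least linearly at
infinity and, for some $m>0$, they are non-decreasing on $[m,\infty)$ and
non-increasing on $(-\infty,-m]$. After enlarging $m$, we have
$I\cup I'\subset(-m,m)$ and
\begin{equation}\label{growth}
|t|\le C\min\{W(t),V(t)\}\quad\mbox{for }|t|\ge m.
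\end{equation}
The functional is defined on $W^{1,2}(\Omega,h^a)$, the closure of
$\mathcal C^\infty(\bar\Omega)$ for the norm
$\big(\int_\Omega(u^2+|\nabla u|^2)h^a\big)^{1/2}$, and is $+\infty$ on the rest
of $L^1(\Omega)$. Put $X:=L^1(\Omega)\times L^1(\dO)$.

To describe the limit, let $\WW$ be a primitive of $2\sqrt W$ and
$\sigma:=\WW(\beta)-\WW(\alpha)$. For $\phi:\R\to\R$ write
$$[\phi]^2:=\int_{\R^2}\frac{|\phi(x)-\phi(x')|^2}{|x-x'|^{1+2s}}\,dxdx',
\qquad G[\phi]:=\frac{[\phi]^2}{D_s}+\int_\R V(\phi),$$
where $D_s$, computed in \eqref{Ds}, is the best constant in the inequality
$[U(\cdot,0)]^2\le D_s\int_{\R^2_+}|\nabla U|^2y^a$. The line tension is
\begin{equation}\label{kappas}
\kappa_s:=\inf\big\{G[\phi]:\ \phi\in H^s_{loc}(\R),\
\phi(-\infty)=\alpha',\ \phi(+\infty)=\beta'\big\}.
\end{equation}
For $u\in BV(\Omega,I)$ and $v\in BV(\dO,I')$, with jump sets $S_u$ and $S_v$,
let
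$$\Phi(u,v):=\sigma\HH^2(S_u)+\int_\dO|\WW(Tu)-\WW(v)|+\kappa_s\HH^1(S_v).$$

\begin{thm}[Gonz\'alez \cite{G}, theorem 1.1]\label{main}
We have $0<\kappa_s<\infty$, and the following holds along any sequence
$\ep\to0$.
\begin{itemize}
\item[i.] If $F^a_\ep[u_\ep]$ is bounded, then $(u_\ep,Tu_\ep)$ is precompact
in $X$, with cluster points in $BV(\Omega,I)\times BV(\dO,I')$.
\item[ii.] If $(u,v)\in BV(\Omega,I)\times BV(\dO,I')$ and
$(u_\ep,Tu_\ep)\to(u,v)$ in $X$, then $\liminf F^a_\ep[u_\ep]\ge\Phi(u,v)$.
\item[iii.] For each such pair $(u,v)$ there are functions $u_\ep$ with
$(u_\ep,Tu_\ep)\to(u,v)$ in $X$ and $F^a_\ep[u_\ep]\to\Phi(u,v)$.
\end{itemize}
In particular, $F^a_\ep$ $\Gamma$-converges in $L^1(\Omega)$ to the functional
$F^a$ that equals $\inf\{\Phi(u,v):v\in BV(\dO,I')\}$ for $u\in BV(\Omega,I)$
and $+\infty$ otherwise.
\end{thm}

The difficulty lies in the traces. The proof in \cite{G} follows the scheme of
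\cite{ABS}. The boundary is flattened and sliced, and a sharp trace inequality
on a rectangle leads to a non-local functional on an interval. That functional
is analyzed, as in Garroni--Palatucci \cite{GP}, by rearrangements, Young
measures and optimal profiles. A compactness criterion for slices and a blow-up
then lead back to $\dO$.

We work directly on $\dO$. Let $\rho_\ep(z)$ be the energy of $u_\ep$ on the
normal segment of length $\sqrt\ep$ at $z\in\dO$, leaving out $W$. Outside a
set of small area, $\rho_\ep\le\ep^{-1/4}$, and there $u_\ep$ is close to
$\alpha'$ or $\beta'$. Over any curve of bounded length that joins these two
phases, $u_\ep$ can be completed at negligible cost to a transition on the
whole half-plane. Hence the integral of $\rho_\ep$ along the curve is at least
$\kappa_s-o(1)$. Now let $\psi_\ep$ be the distance to the phase $\alpha'$ for
the length element $(1+\rho_\ep)\,d\ell$, truncated at $\kappa_s$. It is close
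to $0$ on one phase and to $\kappa_s$ on the other, and
$$|\nabla\psi_\ep|\le1+\rho_\ep.$$
This inequality does for the traces what the Modica--Mortola inequality does in
the interior. For the upper bound, the gluing of four regions in \cite{G} is
replaced by formula \eqref{recovery}.

Several ingredients are borrowed. Turning a density into a function by
minimizing its line integrals is the classical way to compare extremal length
with capacity (Ziemer \cite{Z}, Hesse \cite{H}). Weighted distances in the
\emph{target} are standard for vector-valued phase transitions \cite{FT,B}, and
Monteil and Santambrogio \cite{MS} use them in spaces of functions; that point
of view suggested ours. Palatucci \cite{P} and Palatucci--Sire \cite{PS}, whose
super-quadratic theorems are the closest to theorem \ref{main}, already define
the line tension by a local problem on a half-plane, although they retain
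flattening and slicing. The interior and wall estimates are Modica's
\cite{M1,M2}, the use of a limit measure to add the three terms comes from
\cite{ABS}, and lemma \ref{fourier} is the computation of \cite{CS,G}.

For purely non-local energies we refer to Savin--Valdinoci \cite{SV} and to the
recent papers \cite{GPa,BP}, which use slicing for the lower bound and for
compactness, respectively. We know of no earlier proof of theorem \ref{main}
other than the one in \cite{G}. No result from the papers mentioned above is
assumed here.

Section \ref{background} lists the standard facts that we use. Section
\ref{profile} is about the half-plane, and contains the completion argument.
The lower estimates are in section \ref{preliminary}, and the theorem is proved
in section \ref{proof}.


\section{Some background}\label{background}

We take $\ep$ small, and constants $C$ do not depend on it. We abbreviate
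$$\Lambda:=\Lambda_\ep,\qquad r:=\sqrt\ep,\qquad
\omega(y):=\ep^{1-a}y^a=(y/\Lambda)^a.$$
Thus $\Lambda\le\ep\le r\le1$, $\omega$ is decreasing, and $\omega(\ep)=\ep$.
Inside $\Omega$ we write $\omega$ for $\omega(h)$, so that
\begin{equation}\label{F2}
F^a_\ep[u]=\int_\Omega\Big(\omega|\nabla u|^2+\frac{W(u)}{\omega}\Big)
+\frac1\Lambda\int_\dO V(Tu).
\end{equation}
The weight $h^a$ is integrable and bounded away from zero. Therefore
$W^{1,2}(\Omega,h^a)$ contains the Lipschitz functions and embeds in
$W^{1,2}(\Omega)$, and $T$ is the usual trace.

Let $\nu$ be the outer normal. The map $(z,y)\mapsto z-y\nu(z)$ is a
$\mathcal C^1$ diffeomorphism from $\dO\times[0,r_0]$ onto $\{h\le r_0\}$, for
some $r_0>0$. In these \emph{normal coordinates} $h=y$, and volumes and lengths
of gradients agree with those of the product metric up to factors $1+O(y)$.

Besides the coarea formula and Sard's theorem, we use the following facts
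\cite[chapter 3]{AFP}. Here $Y$ is $\Omega$ or, through local charts, $\dO$.
\begin{itemize}
\item[(a)] A bounded sequence $(f_k)$ in $W^{1,1}(Y)$ is precompact in
$L^1(Y)$. If it converges to $f$, then $f\in BV(Y)$ and
$\int\varphi\,d|Df|\le\liminf\int\varphi|\nabla f_k|$ for every bounded
continuous $\varphi\ge0$.
\item[(b)] Every $f\in BV(Y)$ is a \emph{strict} limit, meaning $f_k\to f$ in
$L^1(Y)$ and $|Df_k|(Y)\to|Df|(Y)$, of functions in $\mathcal C_c^\infty(\R^3)$
if $Y=\Omega$, and in $\mathcal C^2(\dO)$ if $Y=\dO$.
\item[(c)] If $f\in BV(Y,\{p,q\})$, then $|Df|$ is $|p-q|$ times the
restriction of $\HH^{\dim Y-1}$ to $S_f$.
\item[(d)] The trace $T:BV(\Omega)\to L^1(\dO)$ satisfies the Gauss--Green
formula and is continuous for strict convergence.
\end{itemize}

Call a pair $(u,v)\in BV(\Omega,I)\times BV(\dO,I')$ \emph{regular} if two
conditions hold. First, $\{u=\beta\}=E\cap\Omega$ for a bounded open set $E$
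with smooth boundary $\Sigma$ and $\HH^2(\Sigma\cap\dO)=0$. Second,
$\{v=\beta'\}=\{g>0\}$, where $g\in\mathcal C^2(\dO)$ has $0$ as a regular
value. We recall the usual density argument.

\begin{lemma}\label{density}
Every $(u,v)\in BV(\Omega,I)\times BV(\dO,I')$ is the limit in $X$ of regular
pairs $(u_k,v_k)$ with $\Phi(u_k,v_k)\to\Phi(u,v)$.
\end{lemma}

\begin{proof}
Apply (b) to the characteristic function of $\{u=\beta\}$. For $0<t<1$, the
sets $\{f_k>t\}\cap\Omega$ converge in measure to $\{u=\beta\}$, so the lower
limit of their perimeters in $\Omega$ is at least $\HH^2(S_u)$. By the coarea
formula and Fatou's lemma, equality holds for almost every $t$. Almost every
$t$ is also a regular value of all the $f_k$ and satisfies
$\HH^2(\{f_k=t\}\cap\dO)=0$ for all $k$. Fixing such a $t$ and passing to a
subsequence gives $u_k\to u$ strictly. The same argument gives $v_k\to v$
strictly, since Sard's theorem holds for $\mathcal C^2$ functions on a surface.
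The middle term of $\Phi$ converges by (d).
\end{proof}


\section{The optimal profile problem}\label{profile}

\subsection{Profiles on a half-plane}

Let $\PP$ be the set of Lipschitz functions $U$ on $\R\times[0,\infty)$ such
that, for some $M=M(U)$,
\begin{equation}\label{class}
|\nabla U|\le\frac M{1+y},\qquad
U(x,y)=\begin{cases}\alpha'&\mbox{if }x\le-M(1+y),\\
\beta'&\mbox{if }x\ge M(1+y).\end{cases}
\end{equation}
An example is $U_0:=\alpha'+(\beta'-\alpha')\min\{1,x_+/(1+y)\}$. The class
$\PP$ is invariant under dilations and under Lipschitz modifications on bounded
sets. Its elements are bounded. Set
$$H[U]:=\int_{\R^2_+}|\nabla U|^2y^a+\int_\R V(U(x,0))\,dx,
\qquad\kappa:=\inf_{U\in\PP}H[U].$$
The energy $H$ is finite on $\PP$, because $-1<a<0$ gives
\begin{equation}\label{finite}
\int_0^\infty\frac{y^a}{1+y}\,dy<\infty.
\end{equation}
Testing with $U(\Lambda x,\Lambda y)$, we obtain
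\begin{equation}\label{scaled}
\kappa\le\int_{\R^2_+}\omega|\nabla U|^2+\frac1\Lambda\int_\R V(U(x,0))\,dx
\qquad\mbox{for all }U\in\PP.
\end{equation}

\begin{lemma}\label{positive}
The constant $\kappa$ is positive.
\end{lemma}

\begin{proof}
The function $\tilde V(t):=\min_{t'}\{V(t')+(t-t')^2\}$ is continuous, and
positive outside $I'$. For $U\in\PP$ let $f(x):=\int_0^1U(x,y)\,dy$. By the
Cauchy--Schwarz inequality,
$f'(x)^2+(f(x)-U(x,0))^2\le\int_0^1|\nabla U|^2dy$. Since $y^a\ge1$ on $(0,1)$,
$$H[U]\ge\int_\R\big(f'^2+\tilde V(f)\big)
\ge2\int_{\alpha'}^{\beta'}\sqrt{\tilde V}>0.$$
The last integral does not depend on $U$.
\end{proof}

\subsection{Inequality for a rectangle}

For an interval $J$ and a function $w$ on $J\times[0,r]$, let
$$H_\ep[w,J]:=\int_J\Big(\int_0^r\omega|\nabla w|^2\,dy
+\frac1\Lambda V(w(x,0))\Big)dx.$$
Because $r\gg\ep$, cutoffs at scale $r$ cost nothing in the limit:
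\begin{equation}\label{free}
\frac1{r^2}\int_0^r\omega\,dy=\frac1{1+a}\Big(\frac\ep r\Big)^{1-a}\to0.
\end{equation}

\begin{lemma}\label{key}
Let $J_\ep=[p_\ep,q_\ep]$ be intervals of bounded length, and let $w_\ep$ be
Lipschitz functions on $J_\ep\times[0,r]$ with $|w_\ep|\le C$. Suppose that
$w_\ep(p_\ep,0)\to\alpha'$, $w_\ep(q_\ep,0)\to\beta'$, and
\begin{equation}\label{ends}
\int_0^r\omega\,|\partial_yw_\ep(x,y)|^2\,dy\le r^{-1/2}
\quad\mbox{for }x=p_\ep\mbox{ and }x=q_\ep.
\end{equation}
Then $\liminf H_\ep[w_\ep,J_\ep]\ge\kappa$.
\end{lemma}

\begin{proof}
We may assume that the energies are bounded and that $p_\ep=0$. We drop the
index from $w_\ep$ and $J_\ep$, and complete $w$ to an element of $\PP$.

\emph{Step 1: the sides.} Let $Q(x,y):=\big(1-\frac{|x|}{1+y}\big)_+$. By
\eqref{finite}, $\int_{\R^2_+}|\nabla Q|^2y^a<\infty$. Put
$\eta:=w(0,0)-\alpha'$ and define, for $x<0$ and $0\le y\le r$,
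$$w(x,y):=\alpha'+\eta\,Q\Big(\frac x\Lambda,\frac y\Lambda\Big)
+\big(w(0,y)-w(0,0)\big)\Big(1-\frac{|x|}r\Big)_+.$$
This matches $w$ at $x=0$ and equals $\alpha'$ for $x\le-2r$. On $y=0$ it is
$\alpha'+\eta(1-|x|/\Lambda)_+$. Hence, by \eqref{ends},
$$H_\ep[w,(-\infty,0)]\le2\eta^2\int_{\R^2_+}|\nabla Q|^2y^a+2r^{1/2}
+\frac Cr\int_0^r\omega\,dy+\max_{|t-\alpha'|\le|\eta|}V(t),$$
which tends to zero. Extend $w$ to the right of $J$ in the same way, with
$\beta'$ in place of $\alpha'$. Then $H_\ep[w,\R]=H_\ep[w,J]+o(1)$.

\emph{Step 2: the top.} Let $\zeta(y):=(1-y/r)_+$ and
$U:=\zeta w+(1-\zeta)U_0$. On the strip $\{y\le r\}$, the function $w-U_0$ is
uniformly bounded and vanishes for $|x|\ge C$. So $U\in\PP$, and $U=w$ on
$y=0$. In the identity
$$\nabla U=\zeta\nabla w+(1-\zeta)\nabla U_0+(w-U_0)\nabla\zeta,$$
the last two terms tend to zero in $L^2(\R^2_+,\omega)$: the first because
$\int\omega|\nabla U_0|^2=C\ep^{1-a}$, and the second by \eqref{free}. Now
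\eqref{scaled} gives $\kappa\le H_\ep[w,\R]+o(1)$.
\end{proof}

\subsection{The value of the constant}

Sections \ref{preliminary} and \ref{proof} prove the theorem with line tension
$\kappa$. Here we check that $\kappa=\kappa_s$; this is the only place where
fractional norms appear. Let
\begin{equation}\label{Ds}
d_s:=\int_\R\frac{2-2\cos t}{|t|^{1+2s}}\,dt,\qquad
e_s:=\inf_\varphi\int_0^\infty(\varphi'^2+\varphi^2)\,t^a\,dt,\qquad
D_s:=\frac{d_s}{e_s},
\end{equation}
where $\varphi$ ranges over the Lipschitz functions on $[0,\infty)$ with
compact support and $\varphi(0)=1$. We have $e_s>0$, since $t^a\ge1$ on
$(0,1)$.

\begin{lemma}\label{fourier}
If $U$ is Lipschitz with compact support in $\R\times[0,\infty)$, then
$[U(\cdot,0)]^2\le D_s\int_{\R^2_+}|\nabla U|^2y^a$. Conversely, every
$\phi\in\mathcal C_c^\infty(\R)$ has Lipschitz extensions $U$ for which
$D_s\int_{\R^2_+}|\nabla U|^2y^a$ is arbitrarily close to $[\phi]^2$.
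\end{lemma}

\begin{proof}
Use the unitary Fourier transform in $x$, with kernel $e^{-ix\xi}$, and write
$\phi=U(\cdot,0)$. Plancherel's theorem gives
$[\phi]^2=d_s\int|\xi|^{2s}|\hat\phi|^2d\xi$ and
$$\int_{\R^2_+}|\nabla U|^2y^a
=\int_\R\int_0^\infty\big(|\partial_y\hat U|^2+\xi^2|\hat U|^2\big)y^a\,dy\,d\xi.$$
After the substitution $t=|\xi|y$, the inner integral is seen to be at least
$e_s|\xi|^{2s}|\hat\phi(\xi)|^2$. For the converse take
$\hat U(\xi,y):=\hat\phi(\xi)\varphi(|\xi|y)$, with $\varphi$ almost optimal in
\eqref{Ds}. This $U$ is Lipschitz because $|\xi|\hat\phi$ is integrable.
\end{proof}

\begin{remark}
In \cite[lemma 5.4 and corollary 5.5]{G}, $D_s$ is likewise the sharp constant.
The formula displayed there has an additional factor $(2\pi)^{2s}$, which
cancels when the same normalization of the Fourier transform is used on both
sides of the inequality.
\end{remark}

\begin{prop}\label{equal}
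We have $\kappa=\kappa_s$.
\end{prop}

\begin{proof}
Let $U\in\PP$ and $\zeta_R:=(1-|(x,y)|/R)_+$. Then
$\int_{\R^2_+}|\nabla\zeta_R|^2y^a=CR^a\to0$ as $R\to\infty$. Since $U$ is
bounded, lemma \ref{fourier} for $\zeta_RU$ and Fatou's lemma give
$G[U(\cdot,0)]\le H[U]$. Thus $\kappa_s\le\kappa$.

Now let $\phi$ be admissible in \eqref{kappas}, with $G[\phi]<\infty$.
Truncation does not increase $G$, so assume $\alpha'\le\phi\le\beta'$. Fix
$\zeta\in\mathcal C_c^\infty(\R,[0,1])$ with $\zeta=1$ on $[-3,3]$, and let
$\phi_\ep(x):=\zeta(x)\phi(x/\Lambda)$. By the triangle inequality and scaling,
$\ep^s[\phi_\ep]\le[\phi]+m\ep^s[\zeta]$. Therefore
$$\frac{\ep^{1-a}}{D_s}[\phi_\ep]^2+\frac1\Lambda\int_{-2}^2V(\phi_\ep)
\le G[\phi]+o(1).$$
Convolution with a probability density does not increase the seminorm, so this
remains true if we mollify each $\phi_\ep$ at a small enough scale. Extend the
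mollified function by lemma \ref{fourier} and truncate at $\pm m$. We get
Lipschitz functions $w_\ep$ with $H_\ep[w_\ep,[-2,2]]\le G[\phi]+o(1)$, whose
traces tend uniformly to $\alpha'$ on $[-2,-1]$ and to $\beta'$ on $[1,2]$. By
Fubini's theorem, \eqref{ends} holds at some $p_\ep\in[-2,-1]$ and
$q_\ep\in[1,2]$. Lemma \ref{key} gives $\kappa\le G[\phi]$.
\end{proof}


\section{Preliminary results}\label{preliminary}

\subsection{Reduction to bounded smooth functions}

\begin{lemma}\label{smooth}
If $F^a_\ep[u_\ep]$ is bounded, there are uniformly bounded functions
$\bar u_\ep\in\mathcal C^1(\bar\Omega)$ such that
$F^a_\ep[\bar u_\ep]\le F^a_\ep[u_\ep]+\ep$ and
$(\bar u_\ep-u_\ep,T\bar u_\ep-Tu_\ep)\to0$ in $X$.
\end{lemma}

\begin{proof}
Take a bounded smooth $\chi$ with $0\le\chi'\le1$ and $\chi(t)=t$ on $[-m,m]$.
The monotonicity of the potentials gives
$F^a_\ep[\chi(u_\ep)]\le F^a_\ep[u_\ep]$. For fixed $\ep$, let smooth functions
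$f_k$ tend to $u_\ep$ in $W^{1,2}(\Omega,h^a)$. Then $\chi(f_k)\to\chi(u_\ep)$
in this space, and the energies converge by dominated convergence. We take
$\bar u_\ep:=\chi(f_k)$ with $k=k(\ep)$ large.

It remains to estimate $|u_\ep-\chi(u_\ep)|$, which is at most
$f:=(|u_\ep|-m)_+$. By \eqref{growth} and \eqref{F2},
$\int_\dO Tf\le C\Lambda$. Also $\int_{\{h>\ep\}}f\le C\ep$, since
$\omega\le\ep$ on that set. On $\{h<\ep\}$ we have $\omega\ge\ep$, so
$|\nabla f|\le\omega|\nabla u_\ep|^2+1/\ep$. Integration along the normals gives
$$\int_{\{h<\ep\}}f\le C\ep\Big(\int_\dO Tf+\int_{\{h<\ep\}}|\nabla f|\Big)
\le C\ep,$$
which finishes the proof.
\end{proof}

In the rest of this section, $u_\ep\in\mathcal C^1(\bar\Omega)$ are uniformly
bounded and have bounded energies. Let $\mu_\ep$ be the measure on $\bar\Omega$
whose value on a Borel set is obtained by restricting the integrals in
\eqref{F2} to that set. We assume, as we may along a subsequence, that
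$\mu_\ep$ converges weakly$^*$ to a measure $\mu$ on $\bar\Omega$.

\subsection{The boundary effect}

\begin{prop}\label{line}
The traces $Tu_\ep$ are precompact in $L^1(\dO)$. Each cluster point $v$ lies
in $BV(\dO,I')$ and satisfies $\mu(S_v)\ge\kappa\HH^1(S_v)$.
\end{prop}

\begin{proof}
\emph{Step 1: the two phases.} In normal coordinates, with the gradient of the
product metric, set
$$\rho_\ep(z):=\int_0^r\omega\,|\nabla u_\ep(z,y)|^2\,dy
+\frac1\Lambda V(u_\ep(z,0)),\qquad z\in\dO.$$
This function is continuous. As $r\to0$, for every non-negative
$\varphi\in\mathcal C(\bar\Omega)$ we have
\begin{equation}\label{rho}
\limsup_{\ep\to0}\int_\dO\varphi\rho_\ep\le\int\varphi\,d\mu.
\end{equation}
In particular, the area of $\{\rho_\ep>r^{-1/2}\}$ is at most $Cr^{1/2}$. On the
complement, $V(Tu_\ep)\le\Lambda r^{-1/2}\to0$. We can therefore split
$\{\rho_\ep\le r^{-1/2}\}$ into two sets $A_\ep$ and $B_\ep$, possibly empty,
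so that $Tu_\ep=\alpha'+o(1)$ uniformly on $A_\ep$ and $Tu_\ep=\beta'+o(1)$
uniformly on $B_\ep$.

\emph{Step 2: the distance between them.} Define
$$\psi_\ep(z):=\min\Big\{\kappa,\ \inf_\gamma\int_\gamma(1+\rho_\ep)\,d\ell\Big\},$$
where $\gamma$ ranges over the piecewise $\mathcal C^1$ curves in $\dO$ from
$A_\ep$ to $z$, and $\inf\emptyset=+\infty$. Then $\psi_\ep=0$ on $A_\ep$.
Concatenating curves shows that $\psi_\ep$ is Lipschitz and, since $\rho_\ep$ is
continuous, that
\begin{equation}\label{eikonal}
|\nabla\psi_\ep|\le1+\rho_\ep\quad\mbox{a.e. on }\dO.
\end{equation}

We claim that $\psi_\ep=\kappa-o(1)$ uniformly on $B_\ep$. Otherwise there are
$\kappa'<\kappa$ and, along a subsequence, curves $\gamma_\ep$ from $A_\ep$ to
$B_\ep$ with $\int_{\gamma_\ep}(1+\rho_\ep)\,d\ell\le\kappa'$. Parametrize
$\gamma_\ep$ by arc length on an interval $J_\ep$, whose length is at most
$\kappa'$, and put
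$$w_\ep(x,y):=u_\ep(\gamma_\ep(x),y).$$
The hypotheses of lemma \ref{key} hold, because the endpoints of $\gamma_\ep$
lie in $A_\ep$ and $B_\ep$. But
$H_\ep[w_\ep,J_\ep]\le\int_{\gamma_\ep}\rho_\ep\,d\ell\le\kappa'$, which
contradicts that lemma.

\emph{Step 3: conclusion.} The functions
$$\psi_\ep-\kappa\,\frac{Tu_\ep-\alpha'}{\beta'-\alpha'}$$
are uniformly bounded and tend uniformly to zero on $A_\ep\cup B_\ep$. Hence
they tend to zero in $L^1(\dO)$. By \eqref{rho} and \eqref{eikonal}, $\psi_\ep$
is bounded in $W^{1,1}(\dO)$. Since $\kappa>0$, it follows from (a) that
$Tu_\ep$ is precompact and that any cluster point $v$ has bounded variation.
By step 1, $v$ takes values in $I'$. Finally, (a), (c), \eqref{rho} and
\eqref{eikonal} give
$$\kappa\int_{S_v}\varphi\,d\HH^1\le\int_\dO\varphi\,d\HH^2+\int\varphi\,d\mu$$
for all non-negative $\varphi\in\mathcal C(\bar\Omega)$. Evaluate this
inequality between measures on the set $S_v$, which has zero area.
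\end{proof}

\subsection{The interior and the wall effect}

\begin{prop}\label{wall}
The functions $u_\ep$ are precompact in $L^1(\Omega)$, with cluster points in
$BV(\Omega,I)$. If $(u_\ep,Tu_\ep)\to(u,v)$ in $X$, then
$$\mu(\bar\Omega\setminus S_v)\ge\sigma\HH^2(S_u)+\int_\dO|\WW(Tu)-\WW(v)|.$$
\end{prop}

\begin{proof}
The Modica--Mortola inequality
\begin{equation}\label{MM}
|\nabla\WW(u_\ep)|\le\omega|\nabla u_\ep|^2+W(u_\ep)/\omega
\end{equation}
shows that $\WW(u_\ep)$ is bounded in $W^{1,1}(\Omega)$. As $\WW$ is strictly
increasing, $u_\ep$ is precompact in $L^1(\Omega)$. A cluster point $u$ has
$\WW(u)\in BV(\Omega)$ and $\int_\Omega W(u)h^{-a}=0$, so $u\in BV(\Omega,I)$.

Suppose that $(u_\ep,Tu_\ep)\to(u,v)$, and let $Z$ be a smooth vector field on
$\R^3$. Integrate by parts, pass to the limit, and integrate back using (d):
$$\int_\Omega Z\cdot\nabla\WW(u_\ep)\longrightarrow
\int_\Omega Z\cdot dD\WW(u)+\int_\dO\big(\WW(v)-\WW(Tu)\big)Z\cdot\nu.$$
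By \eqref{MM}, the limit is at most $\int|Z|\,d\mu$. So $\mu$ dominates the
total variation of the vector measure on the right. Evaluate on
$\bar\Omega\setminus S_v$, using (c) and $\HH^2(S_v)=0$.
\end{proof}


\section{Proof of theorem \ref{main}}\label{proof}

By lemma \ref{positive} and proposition \ref{equal},
$\kappa_s=\kappa\in(0,\infty)$.

\subsection{Compactness}

Let the energies be bounded. By lemma \ref{smooth} we may assume that the
$u_\ep$ are $\mathcal C^1$ and uniformly bounded. Every subsequence has a
further subsequence along which $\mu_\ep$ converges, and propositions
\ref{line} and \ref{wall} give \emph{i}.

\subsection{Lower bound inequality}

We may assume that the lower limit in \emph{ii} is a finite limit, and make the
same reductions. Adding the two propositions,
$$\lim_{\ep\to0}F^a_\ep[u_\ep]=\mu(\bar\Omega\setminus S_v)+\mu(S_v)\ge\Phi(u,v).$$

\subsection{Upper bound inequality}

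Fix a regular pair $(u,v)$, with $E$, $\Sigma$ and $g$ as in section
\ref{background}, and let $\tau>0$. We will construct $u_\ep$ such that
$(u_\ep,Tu_\ep)\to(u,v)$ in $X$ and
\begin{equation}\label{goal}
\limsup_{\ep\to0}F^a_\ep[u_\ep]\le\Phi(u,v)
+\tau\big(\HH^1(S_v)+\HH^2(\dO)+\HH^2(S_u)\big).
\end{equation}
Then \emph{iii} follows from lemma \ref{density}, a diagonal argument and
\emph{ii}.

\medskip
\emph{Step 1: the construction.} Choose $U\in\PP$ with $H[U]\le\kappa+\tau$.
For $p\in I$ and $q\in I\cup I'$, choose a piecewise $\mathcal C^1$ function
$\theta_{q,p}$ on $\R$, equal to $q$ for $t\le1/M$ and to $p$ for $t\ge M$,
such that
\begin{equation}\label{theta}
\int_0^\infty\big(\theta_{q,p}'^2+W(\theta_{q,p})\big)\,dt
\le|\WW(p)-\WW(q)|+\tau.
\end{equation}
To obtain it, wait at $q$ until time $\eta>0$ and then move to $p$ with speed
$\sqrt{W+\eta}$. This costs at most
$\eta W(q)+\big|\int_q^p2\sqrt{W+\eta}\,\big|$. Take $\eta$ small, and then
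$M\ge1$ large enough for all these functions and for \eqref{class}.

Let $P(p,q,t)$ be the function that is affine in each of $p$ and $q$ and equals
$\theta_{q,p}(t)$ for $(p,q)\in I\times I'$. It is locally Lipschitz on $\R^3$,
and
$$P(p,q,t)=q\quad\mbox{for }t\le1/M,\qquad P(p,q,t)=p\quad\mbox{for }t\ge M.$$

Let $d$ be the signed distance to $\Sigma$, positive in $E$, with $d:=-1$ if
$E$ is empty. On $\dO$ let $d':=g/\sqrt{g^2+|\nabla g|^2}$. This function is
$\mathcal C^1$, has the sign of $g$, and satisfies $|\nabla d'|=1$ on
$S_v=\{d'=0\}$. With $\theta:=\theta_{\alpha,\beta}$, define
$$b_\ep:=\theta\Big(\frac d\omega\Big),\qquad
g_\ep(z,y):=U\Big(\frac{d'(z)}\Lambda,\frac y\Lambda\Big),\qquad
t_\ep:=\int_0^h\frac{dy}{\omega(y)},$$
and finally
\begin{equation}\label{recovery}
u_\ep:=P(b_\ep,g_\ep,t_\ep).
\end{equation}
Note that $(1-a)t_\ep=h/\omega=(h/\ep)^{1-a}$. So $g_\ep$ is used only where
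$h\le C\ep$, and $b_\ep$ only where $h\ge\ep/C$. Hence the $u_\ep$ are well
defined, Lipschitz and uniformly bounded on $\bar\Omega$. They converge
pointwise to $u$ on $\Omega\setminus\Sigma$ and to $v$ on $\dO\setminus S_v$,
which gives the convergence in $X$. We also record that
\begin{equation}\label{gradb}
\omega\nabla b_\ep=\theta'\Big(\frac d\omega\Big)
\Big(\nabla d-a\frac dh\nabla h\Big),\qquad
\frac dh\le\frac M{t_\ep}\quad\mbox{if }0\le\frac d\omega\le M.
\end{equation}
We split $F^a_\ep[u_\ep]$ into three parts.

\medskip
\emph{Step 2: the line.} The first part is the boundary term together with the
gradient term on $\{t_\ep<1/M\}$, where $u_\ep=g_\ep$. By \eqref{class}, both
integrands vanish unless $|d'|\le M(\Lambda+y)\le C\ep$, and there
$|\nabla d'|=1+o(1)$. Let
$$K(x):=\int_0^\infty|\nabla U(x,y)|^2y^a\,dy+V(U(x,0)).$$
Up to a factor $1+o(1)$, this part is at most
$$\int_{\{|d'|\le C\ep\}}\frac1\Lambda K\Big(\frac{d'}\Lambda\Big)|\nabla d'|\,d\HH^2
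=\int_{\{|\Lambda x|\le C\ep\}}K(x)\,\HH^1(\{d'=\Lambda x\})\,dx.$$
By the implicit function theorem, $\HH^1(\{d'=t\})\to\HH^1(S_v)$ as $t\to0$.
Since $\int_\R K=H[U]$, the upper limit is at most $(\kappa+\tau)\HH^1(S_v)$.

\medskip
\emph{Step 3: the wall.} The second part is the remaining energy in
$\{t_\ep\le2M\}$. Use $t=t_\ep$ as the normal coordinate, so that
$dy=\omega\,dt$. Up to a factor $1+o(1)$, this part equals
$$\int_\dO\Big(\int_{1/M}^{2M}\omega^2|\nabla u_\ep|^2\,dt
+\int_0^{2M}W(u_\ep)\,dt\Big)d\HH^2(z).$$
For $1/M\le t\le2M$, both $h$ and $\omega$ are comparable to $\ep$. There
$\omega|\nabla t_\ep|=1$, $\omega|\nabla g_\ep|\le C\omega/h\le C$ by
\eqref{class}, and $\omega|\nabla b_\ep|\le C$ by \eqref{gradb}. So the
expression in parentheses is uniformly bounded.

Almost every $z\in\dO$ lies outside $\Sigma\cup S_v$. For such $z$ and small
$\ep$, we have $u_\ep=\theta_{v(z),Tu(z)}(t_\ep)$ near the segment
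$\{z\}\times\{t_\ep\le2M\}$. By \eqref{theta} and dominated convergence, the
limit of the second part is at most $\int_\dO\big(|\WW(Tu)-\WW(v)|+\tau\big)$.

\medskip
\emph{Step 4: the interior.} The last part is the energy in $\{t_\ep>2M\}$,
where $u_\ep=b_\ep$ and $\omega\le\ep$. The function $k:=\theta'^2+W(\theta)$
is bounded, piecewise continuous and supported in $[0,M]$, and
$\int k\le\sigma+\tau$. By \eqref{gradb}, the energy density is at most
\begin{equation}\label{bulk}
\frac1\omega\Big(1+\frac dh\Big)^2k\Big(\frac d\omega\Big).
\end{equation}
At a point $x\in\{t_\ep>2M\}$ where \eqref{bulk} is not zero, we have
$0\le d\le M\ep$ and $d\le h/2$. Thus $x$ lies in a tubular neighborhood of
$\Sigma$, its projection $x_0$ onto $\Sigma$ lies in $\Sigma\cap\Omega=S_u$,
and $\frac12\le\omega(x)/\omega(x_0)\le2$.

Integrate \eqref{bulk} over the points with a given projection $x_0$, using the
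variable $d/\omega(x_0)\in[0,2M]$. The result is bounded uniformly in $x_0$ and
$\ep$. For fixed $x_0$ its upper limit is at most $\int k$, because
$\omega(x)/\omega(x_0)\to1$ and $d/h\to0$. The Jacobian of the tubular
coordinates is $1+O(\ep)$. Integrating in $x_0$ and using Fatou's lemma, we find
that the upper limit of the last part is at most $(\sigma+\tau)\HH^2(S_u)$.

\medskip
Adding the three parts gives \eqref{goal}, and \emph{iii} is proved.

For the last assertion of the theorem, let $u_\ep\to u$ in $L^1(\Omega)$ with
$\liminf F^a_\ep[u_\ep]<\infty$. By \emph{i}, the traces converge along a
subsequence that attains the lower limit, and \emph{ii} gives
$\liminf F^a_\ep[u_\ep]\ge F^a(u)$. When $F^a(u)$ is finite, a recovery sequence
is obtained by applying \emph{iii} along a minimizing sequence for
$\Phi(u,\cdot)$ and diagonalizing. When it is infinite, $u_\ep=u$ will do. \qed


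\begin{thebibliography}{99}

\bibitem{ABS} G. Alberti, G. Bouchitt\'e and P. Seppecher, Phase transition
with the line-tension effect, \emph{Arch. Rational Mech. Anal.} 144 (1998),
1--46.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded
variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{B} S. Baldo, Minimal interface criterion for phase transitions in
mixtures of Cahn--Hilliard fluids, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 7 (1990), 67--90.

\bibitem{BP} A. Braides and M. Picerni, Higher-order nonlocal gradient theory
of phase transitions: the higher-dimensional case, arXiv:2612.03845.

\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to
the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32
(2007), 1245--1260.

\bibitem{FT} I. Fonseca and L. Tartar, The gradient theory of phase transitions
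for systems with two potential wells, \emph{Proc. Roy. Soc. Edinburgh Sect. A}
111 (1989), 89--102.

\bibitem{GP} A. Garroni and G. Palatucci, A singular perturbation result with a
fractional norm, in \emph{Variational problems in materials science},
Birkh\"auser, 2006, 111--126.

\bibitem{GPa} A. Garroni and M. A. Palladino, Non-local phase transition models
for partial singularities, arXiv:2611.14478.

\bibitem{G} M. d. M. Gonz\'alez, Gamma convergence of an energy functional
related to the fractional Laplacian, \emph{Calc. Var. Partial Differential
Equations} 36 (2009), 173--210. We refer to the version arXiv:0805.3869.

\bibitem{H} J. Hesse, A $p$-extremal length and $p$-capacity equality,
\emph{Ark. Mat.} 13 (1975), 131--144.

\bibitem{M1} L. Modica, The gradient theory of phase transitions and the
minimal interface criterion, \emph{Arch. Rational Mech. Anal.} 98 (1987),
123--142.

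\bibitem{M2} L. Modica, Gradient theory of phase transitions with boundary
contact energy, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987),
487--512.

\bibitem{MM} L. Modica and S. Mortola, Un esempio di $\Gamma^-$-convergenza,
\emph{Boll. Un. Mat. Ital. B} (5) 14 (1977), 285--299.

\bibitem{MS} A. Monteil and F. Santambrogio, Metric methods for heteroclinic
connections in infinite dimensional spaces, arXiv:1709.02117.

\bibitem{P} G. Palatucci, Phase transitions with the line tension effect: the
super-quadratic case, \emph{Math. Models Methods Appl. Sci.} 19 (2009),
1765--1795.

\bibitem{PS} G. Palatucci and Y. Sire, $\Gamma$-convergence of some super
quadratic functionals with singular weights, \emph{Math. Z.} 266 (2010),
533--560.

\bibitem{SV} O. Savin and E. Valdinoci, $\Gamma$-convergence for nonlocal phase
transitions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012),
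479--500.

\bibitem{Z} W. P. Ziemer, Extremal length and $p$-capacity, \emph{Michigan
Math. J.} 16 (1969), 43--51.

\end{thebibliography}

\end{document}
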